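# A short proof of positive Lyapunov exponents for random splittings of fluid models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agazzi, Mattingly and Melikechi proved that random splittings of the conservative Lorenz-96 equations and of the Galerkin 2D Euler equations have a positive top Lyapunov exponent when the mean time step is small. They deduced this from a dichotomy for general random splittings. We give short, self-contained proofs of these theorems, valid for every time step. For the fluid models, a zero exponent gives a probability measure on the unit tangent bundle that is invariant under every splitting flow. The shears in the splitting then force that measure onto the zero vector, which is impossible. This argument needs no Lie brackets, no strong Feller property and no rank computation.

## 1. Results

### 1.1 Setting

Let $X$ be a Riemannian manifold of dimension $d\ge1$, not necessarily compact. Let $V_1,\dots,V_n$ be complete smooth vector fields on $X$ with $\sup\|\nabla V_i\|\le C$, and write $\varphi^i_s$ for their flows. Put
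$$\Phi_t=\varphi^n_{t_n}\circ\cdots\circ\varphi^1_{t_1},\qquad t\in\mathbb R^n .$$

Let $\rho$ be a probability measure on $\mathbb R$ with finite first moment whose support contains an interval $[0,\varepsilon]$, $\varepsilon>0$. Fix any $h>0$ and let $g=\Phi_{h\tau}$, where $\tau$ has law $\rho^{\otimes n}$. The *random splitting* is $G_m=g_m\circ\cdots\circ g_1$, where the $g_k$ are independent copies of $g$.

Let $\mu$ be a stationary probability measure, meaning that $\mathbb E\,g_*\mu=\mu$. Let $\xi_0$ have law $\mu$ and be independent of the random maps, and put $\xi_m=G_m\xi_0$. Grönwall's inequality gives $\big|\log|D\Phi_t(x)v|\big|\le C\sum_i|t_i|$ for unit vectors $v$. By Kingman's theorem,
$$\Lambda=\lim_{m\to\infty}\tfrac1m\log\|DG_m(\xi_0)\|$$
exists almost surely and in $L^1$. It is bounded, by the law of large numbers. Put
$$\lambda_1=\mathbb E\Lambda,\qquad \lambda_\Sigma=\mathbb E\log|\det Dg(\xi_0)| .$$
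Since $|\det A|\le\|A\|^d$, we always have $d\lambda_1\ge\lambda_\Sigma$. If $\mu$ is ergodic, then $\Lambda=\lambda_1$ is the top Lyapunov exponent and $\lambda_\Sigma$ is the sum of the exponents.

### 1.2 The fluid models

**Lorenz-96.** For $n\ge4$, the fields on $\mathbb R^n$ are
$$V_j=x_{j-1}\,(x_{j+1}\partial_{x_j}-x_j\partial_{x_{j+1}}),\qquad j\in\mathbb Z/n\mathbb Z .$$
Here $X$ is a sphere $|x|=R>0$ and $\mu$ is its normalized volume. Each flow preserves $\mu$.

**Euler.** The modes are the nonzero $j\in\mathbb Z^2$ with $|j_1|,|j_2|\le N$. A state $x$ has real coordinates $a_j,b_j$ for each mode. One may or may not impose the reality condition $a_{-j}=a_j$, $b_{-j}=-b_j$. Everything below holds under both conventions.

A *triad* is a triple of non-collinear modes with $j+k+\ell=0$. (Collinear triples contribute zero fields.) Put
$$C_{k\ell}=C_{\ell k}=\frac{\langle k,\ell^\perp\rangle}{4\pi}\Big(\frac1{|k|^2}-\frac1{|\ell|^2}\Big).$$
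In a triad, $C_{k\ell}+C_{j\ell}+C_{jk}=0$, and $C_{jk}=0$ exactly when $|j|=|k|$. Each triad contributes the four fields
$$V_{u_ju_ku_\ell}=\pm\big(C_{k\ell}\,u_ku_\ell\,\partial_{u_j}+C_{j\ell}\,u_ju_\ell\,\partial_{u_k}+C_{jk}\,u_ju_k\,\partial_{u_\ell}\big),$$
where $(u_j,u_k,u_\ell)$ is one of
$$(a_j,a_k,a_\ell),\quad(a_j,b_k,b_\ell),\quad(b_j,a_k,b_\ell),\quad(b_j,b_k,a_\ell).$$
The sign is $-$ for the first field and $+$ for the others. The fields may be listed in any order. They are divergence free and conserve
$$Z=\sum_j(a_j^2+b_j^2),\qquad E=\sum_j|j|^{-2}(a_j^2+b_j^2).$$

States supported on a single shell $|j|=\text{const}$ are fixed by every flow. The extreme level sets $E=Z$ and $E=Z/(2N^2)$ consist of such states. As in [1], we therefore fix values with $Z_0/(2N^2)<E_0<Z_0$. Let $X$ be the corresponding level set with its singular points, which are single-shell states, removed. Let $\mu$ be the normalized microcanonical measure
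$$\mu\propto\delta(Z-Z_0)\,\delta(Q)\,dx,\qquad Q=E-(E_0/Z_0)Z .$$
It is equivalent to the volume of $X$, and each flow preserves it.

This measure is finite and gives no mass to coordinate hyperplanes. To see this, rescale the coordinates so that $x=(y^+,y^-,y^0)$ and $Q=|y^+|^2-|y^-|^2$, where $y^\pm\in\mathbb R^{D_\pm}$ and $D_\pm\ge2$. Writing $y^\pm=r\theta^\pm$ with $|\theta^\pm|=1$, we get
$$\delta(Q)\,dx\propto r^{D_++D_--3}\,dr\,d\theta^+d\theta^-dy^0 .$$
This is finite on bounded sets and vanishes on coordinate hyperplanes. By homogeneity, the same holds for its slice at $Z=Z_0$.

> **Theorem A.** For the Lorenz-96 splitting with $n\ge4$ and the Euler splitting with $N\ge2$, we have $\Lambda>0$ almost surely, for every $h>0$.

A *generic orbit* in [1] is an open orbit of full measure in the level set, and the invariant measure used there is $\mu$. So Theorem A contains Theorems 1.1 and 1.2 of [1].

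### 1.3 The general dichotomy

Return to the setting of §1.1. Let $\Gamma$ be the semigroup generated by the maps $\Phi_t$ with $t$ in the support of the law of $h\tau$. That support contains $[0,h\varepsilon]^n$. Hence $\Gamma$ contains every composition of the flows with nonnegative times.

The *bracket condition* holds at $x$ if the $V_i$ and their iterated Lie brackets span $T_xX$.

> **Theorem B.** Let $h>0$, and let $\mu$ be stationary, ergodic and absolutely continuous. Suppose that the bracket condition holds at a point of $\operatorname{supp}\mu$ and that $d\lambda_1=\lambda_\Sigma$. Then there is an open set $U$, with $\mu(U)=1$ and $\gamma U\subset U$ for all $\gamma\in\Gamma$, on which at least one of the following holds.
>
> 1. There is a smooth Riemannian metric $(\cdot,\cdot)_x$ on $U$ such that
> $$(D\gamma(x)v,D\gamma(x)v')_{\gamma x}=|\det D\gamma(x)|^{2/d}\,(v,v')_x$$
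> for all $\gamma\in\Gamma$, $x\in U$ and $v,v'\in T_xX$.
> 2. For some $p\ge1$ there are nonzero proper subspaces $E^1_x,\dots,E^p_x$ of $T_xX$, $x\in U$, such that $D\gamma(x)$ maps $\{E^1_x,\dots,E^p_x\}$ onto $\{E^1_{\gamma x},\dots,E^p_{\gamma x}\}$ for all $\gamma\in\Gamma$ and $x\in U$. Locally, and up to relabelling, the subspaces depend smoothly on $x$.

Taking $X$ to be an orbit in $\mathbb R^D$ with its induced metric gives Theorem 4.1 of [1]. Condition 1 of that paper implies our bound on $\nabla V_i$.

### 1.4 Previous work and what is new

The models were introduced by Agazzi, Mattingly and Melikechi in [2], where they are shown to be ergodic on generic orbits. The best previous results on their exponents are those of the same authors in [1]; see also Melikechi's thesis [11]. I know of no other proof.

The proof in [1] has four main parts:

- a strong Feller property, obtained from analyticity and the coarea formula;
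- a density property of the projective transition operator, which is where $h$ must be small;
- Baxendale's theorem [4, Theorem 6.9], which then yields the dichotomy;
- the exclusion of both alternatives in each model, the second by verifying a bracket condition on the tangent bundle through explicit rank computations.

The proof of Theorem A given here (§§2–3) uses none of these parts. It also does not use Theorem B or the ergodicity theorem of [2]. In [1], shearing serves only to exclude the conformal alternative. The new point is that it excludes every invariant measure on the unit tangent bundle over $\mu$ at once. The proof of Theorem B (§§2 and 4) replaces the first three parts with a direct argument.

The statements are also stronger.

- Both theorems hold for all $h>0$, and $\rho$ needs neither a density nor exponential tails.
- Theorem A includes $N=2$, whereas [1] assumes $N\ge3$.
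- Theorem B needs neither analyticity nor the finite relative entropy hypothesis of [1].

Several ingredients are classical, and we prove them in full. Lemma 1 is a case of the invariance principle of Furstenberg [6], extended by Virtser, Guivarc'h, Royer, Ledrappier [9], Carverhill and Baxendale [4]. See [10] for a survey and [3] for the volume-preserving form. Our proof is a version of the usual entropy argument, arranged so that all measures have densities until the last step. Lemma 4 is due to Krener [8] and Lemma 5 to Furstenberg [6].

The idea of using a twist to exclude invariant measures on a projective tangent bundle appears in Cantat and Dujardin's work on surface automorphisms [5, §7]. Differentiating a constraint along the fields, as in Lemma 3(b), is familiar from nonlinear observability [7].

Beyond basic measure theory and calculus, we quote only the Birkhoff and Kingman ergodic theorems, martingale convergence, Prokhorov's theorem and Pinsker's inequality.

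## 2. The invariance principle

Let $SX$ be the unit tangent bundle, with fibres $S_x$. A diffeomorphism $\gamma$ acts on it by
$$\hat\gamma(x,v)=\Big(\gamma x,\ \frac{D\gamma(x)v}{|D\gamma(x)v|}\Big).$$
Let $\sigma_x$ be the uniform probability measure on $S_x$. Comparing volumes of thin cones shows that the Jacobian of $\hat\gamma:S_x\to S_{\gamma x}$ is
$$J_\gamma(x,v)=\frac{|\det D\gamma(x)|}{|D\gamma(x)v|^d}.$$

**Lemma 1.** *If $d\lambda_1=\lambda_\Sigma$, there is a measurable family of probability measures $\nu_x$ on $S_x$ such that*
$$\hat g_*\nu_x=\nu_{gx}\qquad\text{for }\mathbb P\otimes\mu\text{-almost every }(g,x).\tag{1}$$

*Proof.* Write $dz=\mu(dx)\sigma_x(dv)$. Let $z_0$ have law $dz$, independently of the $g_k$, and put $z_k=\hat g_kz_{k-1}$. The base point $\xi_k$ of $z_k$ has law $\mu$. Given $\xi_0,g_1,\dots,g_k$, the law of $z_k$ is equivalent to $\sigma_{\xi_k}$. Hence $z_k$ has law $p_k(z)\,dz$, where we may take $p_k>0$ everywhere, with integral $1$ on every fibre, and $p_0=1$. Put
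$$\nu^k_x=p_k(x,\cdot)\,\sigma_x,\qquad R_k=\frac{p_k(z_k)\,J_{g_k}(z_{k-1})}{p_{k-1}(z_{k-1})}.$$

The function $(p_k\circ\hat g)J_g$ on $S_x$ is the density of the probability measure $(\hat g^{-1})_*\nu^k_{gx}$. Since $g_k$ is independent of $z_{k-1}$, it follows that
$$\mathbb ER_k=1,\qquad \mathbb E|R_k-1|=\mathbb E\int\|\nu^k_{gx}-\hat g_*\nu^{k-1}_x\|\,\mu(dx)=:\delta_k ,$$
where the norm is the $L^1$ norm of the density. Pinsker's inequality gives $\frac12\delta_k^2\le\mathbb E[-\log R_k]$. These expectations are defined and may be added, because $\log R_k\le R_k$.

The product of the $R_k$ telescopes:
$$R_1\cdots R_m=p_m(z_m)\,J_{G_m}(z_0).$$
Moreover $\mathbb E[-\log p_m(z_m)]\le\mathbb E[1/p_m(z_m)]-1=0$. Therefore
$$\frac12\sum_{k=1}^m\delta_k^2\le\mathbb E[-\log J_{G_m}(z_0)]\le d\,\mathbb E\log\|DG_m(\xi_0)\|-m\lambda_\Sigma=o(m).$$
By Cauchy–Schwarz, the averages $\bar\nu^m_x=\frac1m\sum_{k=1}^m\nu^k_x$ satisfy
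$$\mathbb E\int\|\bar\nu^m_{gx}-\hat g_*\bar\nu^m_x\|\,\mu(dx)\le\frac2m+\frac1m\sum_{k=1}^m\delta_k\longrightarrow0.\tag{2}$$

It remains to take a limit. The measures $\int\bar\nu^m_x\,\mu(dx)$ all project to $\mu$ and the fibres are compact, so these measures are tight. Pass to a subsequence converging weakly, and disintegrate the limit as $\int\nu_x\,\mu(dx)$.

For $f\in C_b(SX)$, the functions $x\mapsto\bar\nu^m_x(f)$ are uniformly bounded and converge when tested against $C_b(X)$. So they converge weakly in $L^2(\mu)$ to $x\mapsto\nu_x(f)$. Consequently, weakly in $L^2(\mathbb P\otimes\mu)$,
$$\bar\nu^m_{gx}(f)\rightharpoonup\nu_{gx}(f),\qquad \bar\nu^m_x(f\circ\hat g)\rightharpoonup\nu_x(f\circ\hat g).$$
The first limit holds because stationarity makes $u\mapsto u(gx)$ an isometry from $L^2(\mu)$ into $L^2(\mathbb P\otimes\mu)$. For the second, fix $g$, use $f\circ\hat g\in C_b(SX)$, and apply dominated convergence.

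By (2), the two limits are equal. Letting $f$ run through a countable family that determines measures gives (1). ∎

## 3. Proof of Theorem A

### 3.1 An invariant measure

**Lemma 2.** *Suppose that $\mu$ is absolutely continuous, that $g_*\mu=\mu$ almost surely, and that $\mathbb P(\Lambda\le0)>0$. Then some probability measure $\nu$ on $SX$ is invariant under every $\hat\varphi^i_s$ and projects to a measure absolutely continuous with respect to $\mu$.*

*Proof.* We first reduce to the case where $\Lambda\le0$ almost surely. This is automatic if $\mu$ is ergodic. In general, put $u(x)=\mathbb E[\Lambda\mid\xi_0=x]$. Since $\Lambda$ is unchanged by shifting time,
$$u(\xi_m)=\mathbb E[\Lambda\mid\xi_0,g_1,\dots,g_m].$$
This martingale converges to $\Lambda$. Its $L^2$ norm is constant, so its increments vanish and $\Lambda=u(\xi_0)=u(\xi_1)$. Hence $\mu(\,\cdot\mid u\le0)$ is also preserved by almost every $g$, and we replace $\mu$ by it.

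Let $w$ be the density of $\mu$. Since $G_m$ preserves $\mu$,
$$\log|\det DG_m(\xi_0)|=\log w(\xi_0)-\log w(\xi_m).$$
Divide by $m$. The right side tends to $0$ in probability, because each $\xi_m$ has law $\mu$. The left side has mean $\lambda_\Sigma$ and converges in $L^1$ by Birkhoff's theorem. Thus $0=\lambda_\Sigma\le d\lambda_1\le0$, and Lemma 1 applies.

Put $\nu=\int\nu_x\,\mu(dx)$. Almost surely, $\hat g_*\nu=\int\nu_{gx}\,\mu(dx)=\nu$. The set of $t$ for which $\hat\Phi_t$ preserves $\nu$ is closed, so it contains $[0,h\varepsilon]^n$. Taking $t$ on the coordinate axes shows that $\hat\varphi^i_s$ preserves $\nu$ for $0\le s\le h\varepsilon$, and hence for all $s$. ∎

### 3.2 Shears

Suppose that Theorem A fails for one of the models, and take $\nu$ from Lemma 2. For $\nu$-almost every $(x,v)$, all coordinates of $x$ are nonzero.

Call a polynomial $f$ on the ambient space *null* if $df_x(v)=0$ for $\nu$-almost every $(x,v)$. We show that every coordinate function is null. This says that $v=0$ almost everywhere, contradicting $|v|=1$.

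**Lemma 3.**

*(a) If one of the fields is $c\,x_r(x_q\partial_{x_p}-x_p\partial_{x_q})$, with $c\ne0$ and $p,q,r$ distinct, then $x_r$ is null.*

*(b) If $f$ is null, then so is $V_if$ for every $i$.*

*Proof.* (a) Write the field as $x_rBx$, where $B$ is skew-symmetric and $Be_r=0$. Its flow and the derivative of the flow are
$$\varphi_s(x)=e^{sx_rB}x,\qquad D\varphi_s(x)v=e^{sx_rB}(v+s\,v_rBx).$$
The matrix $e^{sx_rB}$ is orthogonal and preserves the $r$-th coordinate. Invariance of $\nu$ therefore gives
$$\int|v_r|\,d\nu=\int\frac{|v_r|}{|v+s\,v_rBx|}\,d\nu .$$
The integrand on the right is the absolute value of a coordinate of a unit vector, so it is at most $1$. Since $Bx\ne0$ almost everywhere, it tends to $0$ almost everywhere as $s\to\infty$. Hence $\int|v_r|\,d\nu=0$.

(b) By invariance of $\nu$, we have $d(f\circ\varphi^i_s)_x(v)=0$ for all $s$ and all $(x,v)\in\operatorname{supp}\nu$. Differentiate at $s=0$. ∎

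### 3.3 Lorenz-96

Lemma 3(a), applied to $V_j$, shows that $x_{j-1}$ is null. This holds for every $j$, which is the desired contradiction. ∎

### 3.4 Euler

Call a mode $\ell$ *null* if both $a_\ell$ and $b_\ell$ are null.

**Propagation rule.** *If $j,k,\ell$ is a triad, $\ell$ is null and $|j|\ne|k|$, then $j$ and $k$ are null.*

*Proof.* After exchanging $j$ and $k$ if necessary, we may assume $|k|\ne|\ell|$. Then $C_{jk}$ and $C_{k\ell}$ are nonzero. Define the logarithmic derivatives
$$\alpha_j=\frac{da_j(v)}{a_j},\qquad\beta_j=\frac{db_j(v)}{b_j},$$
and likewise for $k$ and $\ell$. A monomial is null exactly when the logarithmic derivatives of its factors sum to zero almost everywhere.

Apply the fields of the triad to $a_\ell$ and $b_\ell$. By Lemma 3(b), the monomials $a_ja_k$, $a_jb_k$ and $b_ja_k$ are null. Hence
$$\alpha_k=\beta_k=-\alpha_j=-\beta_j .$$
By Lemma 3(b) again,
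$$V_{a_ja_ka_\ell}(a_jb_k)=-C_{k\ell}\,a_kb_ka_\ell$$
is null. Since $\alpha_\ell=0$, this gives $\alpha_k+\beta_k=0$. So all four logarithmic derivatives vanish. ∎

Three steps now reach every mode.

1. **The modes $\ell=(\pm1,\pm1)$ are null.** Take $j=(-\ell_1,0)$ and $k=(0,-\ell_2)$. Then $C_{jk}=0$ and $C_{k\ell}=-C_{j\ell}\ne0$, so
$$V_{u_ju_ku_\ell}=\pm C_{k\ell}\,u_\ell\,(u_k\partial_{u_j}-u_j\partial_{u_k}).$$
Lemma 3(a) applies both with $u_\ell=a_\ell$ and with $u_\ell=b_\ell$.

2. **Every mode $j$ of length $1$ is null.** Apply the rule with $\ell=j+j^\perp$ and $k=-2j-j^\perp$. Here $k$ is a mode because $N\ge2$, and $|k|^2=5\ne|j|^2$.

3. **Every mode $j$ is null.** If $j_2=0$, take $\ell=(0,1)$. Otherwise take $\ell=(\pm1,0)$, with the sign chosen so that $|j_1\pm1|\le N$. In both cases $j$, $k=-j-\ell$ and $\ell$ form a triad. The number $|k|^2-|j|^2=2\langle j,\ell\rangle+1$ is odd, so the rule applies.

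Thus every coordinate is null. This contradiction completes the proof of Theorem A. ∎

*Remark.* The bound $N\ge2$ is sharp. For $N=1$, the only triads are those of step 1. Every flow is then a rotation whose speed is conserved by all the flows, so $\|DG_m\|$ grows at most linearly.

## 4. Proof of Theorem B

We show that the family from Lemma 1 is obtained by transporting a single measure, and then examine the stabilizer of that measure. We need two classical lemmas.

Let $O$ be the open set where the bracket condition holds. For a word $(i_1,\dots,i_d)$ in the indices $1,\dots,n$, write $\gamma_t=\varphi^{i_d}_{t_d}\circ\cdots\circ\varphi^{i_1}_{t_1}$.

**Lemma 4 (Krener).** *For each $o\in O$ there are a word and a nonempty open set $T\subset(0,\infty)^d$ such that $t\mapsto\gamma_to$ maps $T$ diffeomorphically onto an open set.*

*Proof.* Suppose that $k<d$ and that a composition of $k$ flows, applied to $o$, embeds a nonempty open subset of $(0,\infty)^k$ as a submanifold $Y\subset O$. For $k=0$, take $Y=\{o\}$. Some $V_i$ fails to be tangent to $Y$ at some point, since otherwise all brackets would be tangent to $Y$. Append $\varphi^i_s$ to the composition. At that point the new map has rank $k+1$ for $s=0$, hence also for small $s>0$. It is locally an embedding into $O$ there. Continue until $k=d$. ∎

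**Lemma 5 (Furstenberg).** *Let $\eta$ be a probability measure on the unit sphere of $\mathbb R^d$. Let $K$ be the group of matrices $A$ with $|\det A|=1$ for which $v\mapsto Av/|Av|$ preserves $\eta$. Then $K$ preserves an inner product or permutes a finite nonempty set of nonzero proper subspaces.*

*Proof.* Suppose that some proper subspace has positive mass. Choose one of minimal dimension $r$, and let $c>0$ be its mass. Distinct $r$-dimensional subspaces meet in $\eta$-null sets. So only finitely many of them have mass at least $c$, and $K$ permutes these.

Suppose instead that every proper subspace has mass zero. If $K$ were unbounded, there would be $A_i\in K$ with $A_i/\|A_i\|\to A$, where $A\ne0$ and $\det A=0$. For $v\notin\ker A$, and thus $\eta$-almost everywhere, $A_iv/|A_iv|\to Av/|Av|$. Then $\eta$ would be carried by the proper subspace $\operatorname{im}A$, a contradiction. So the closed group $K$ is compact. Average any inner product over $K$. ∎

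*Proof of Theorem B.* Take $(\nu_x)$ from Lemma 1. Let $X_+$ be the set where the density of $\mu$ is positive, and redefine $\nu_x=0$ outside $X_+$. By stationarity, (1) still holds.

**Step 1: from almost every $g$ to every $\gamma\in\Gamma$.** Call a diffeomorphism $\gamma$ *admissible* if $\hat\gamma_*\nu_x=\nu_{\gamma x}$ for volume-almost every $x\in X_+$. Such a map sends almost every point of $X_+$ into $X_+$. Diffeomorphisms preserve sets of volume zero, so admissible maps form a semigroup.

For $f\in C_b(SX)$, the two functions
$$x\mapsto\nu_x(f\circ\hat\Phi_t),\qquad x\mapsto\nu_{\Phi_tx}(f)$$
depend continuously on $t$ in $L^1_{\rm loc}(X)$. For the first, this is dominated convergence. For the second, approximate $x\mapsto\nu_x(f)$ in $L^1_{\rm loc}$ by continuous functions, and use that $|\det D\Phi_t(x)|$ is locally bounded below.

Hence the set of $t$ for which $\Phi_t$ is admissible is closed. By (1), it contains the support of the law of $h\tau$. So every $\gamma\in\Gamma$ is admissible.

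**Step 2: from almost every $x$ to an open set.** Since $O$ is open and meets $\operatorname{supp}\mu$, we have $\mu(O)>0$. By Step 1 and Fubini's theorem, there is $o\in O\cap X_+$ such that, with $\eta=\nu_o$ and for each of the finitely many words,
$$\nu_{\gamma_to}=(\hat\gamma_t)_*\eta\qquad\text{for Lebesgue-almost every }t\in(0,\infty)^d.\tag{3}$$
Choose the word and the set $T$ from Lemma 4, and define the open sets
$$W=\{\gamma_to:t\in T\},\qquad U=\bigcup_{\gamma\in\Gamma}\gamma W .$$
By (3), almost every point of $W$ lies in $X_+$, so $\mu(U)>0$. Also $\gamma U\subset U$ for all $\gamma\in\Gamma$, and $g\in\Gamma$ almost surely. Ergodicity gives $\mu(U)=1$.

On each $\gamma W$, define a weakly continuous family of probability measures by
$$\tilde\nu_{\gamma\gamma_to}=(\hat\gamma\hat\gamma_t)_*\eta,\qquad t\in T.\tag{4}$$
By (3) and the admissibility of $\gamma$, it agrees with $(\nu_x)$ volume-almost everywhere on $\gamma W$. These families therefore agree almost everywhere on overlaps, and by continuity everywhere on overlaps. So (4) defines a single family on $U$. The formula shows that
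$$\hat\gamma_*\tilde\nu_x=\tilde\nu_{\gamma x}\qquad\text{for all }x\in U,\ \gamma\in\Gamma.\tag{5}$$

**Step 3: the dichotomy.** Put $\bar D\gamma=|\det D\gamma|^{-1/d}D\gamma$. A *frame* at $x\in U$ is a linear map $L:T_oX\to T_xX$ with $|\det L|=1$ whose action on spheres carries $\eta$ to $\tilde\nu_x$. By (4), the maps $\bar D(\gamma\gamma_t)(o)$ give a smooth choice of frame on each $\gamma W$. Any two frames at $x$ differ by an element of the group $K$ that Lemma 5 associates with $\eta$.

Take the $K$-invariant inner product or finite set of subspaces supplied by Lemma 5, and transport it to each $T_xX$, $x\in U$, by a frame. The result does not depend on the frame, so it depends smoothly on $x$. By (5), if $L$ is a frame at $x$, then $\bar D\gamma(x)L$ is a frame at $\gamma x$. Hence $\bar D\gamma$ preserves the transported structure. An inner product gives alternative 1, and a finite set of subspaces gives alternative 2. ∎
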